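\documentclass[12pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,enumitem,hyperref}
\setlist{nosep}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathcal{R}}

\title{Unavoidable Induced Subgraphs of Graphs with a Thick End}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In 1965, Halin proved that every graph with a thick end contains a subdivision of the infinite hexagonal grid. Unavoidable \emph{induced} subgraphs are known for infinite connected and $2$-connected graphs. We determine them for infinite connectivity, that is, for graphs containing a subdivided infinite clique and for graphs with a thick end. In particular, a graph with a thick end contains an induced subdivision of the hexagonal grid, or the line graph of one, whenever it has bounded degree, excludes a finite topological minor, or has no infinite clique minor.
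\end{abstract}

\section{Introduction}\label{sec:intro}

Graphs are simple, $\N=\{1,2,\dots\}$, and the subscript $\infty$ means countably infinite. For other terminology we follow \cite{diestel}.

Our starting point is a consequence of the theorems of Ramsey and K\"onig.

\begin{theorem}
Every infinite connected graph has $K_\infty$, $K_{1,\infty}$, or a ray as an induced subgraph.
\end{theorem}

Allred, Ding, and Oporowski found the next case, after settling its finite counterpart in \cite{ADOfinite}. Let $\Theta_\infty$ be the family of graphs formed by infinitely many internally disjoint paths between two vertices. Two disjoint induced rays $p_1p_2\dots$ and $q_1q_2\dots$ form a \emph{slim pair} if any two edges $p_iq_j$ and $p_{i'}q_{j'}$ satisfy $(i-i')(j-j')\ge-1$. An \emph{infinite slim ladder} is a locally finite graph spanned by a slim pair that is joined by infinitely many edges, among them $p_1q_1$.

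\begin{theorem}[\cite{ADO}]\label{thm:ado}
Every infinite $2$-connected graph has an induced subgraph that is $K_\infty$, an infinite slim ladder, a member of $\Theta_\infty$, or a member of one of five families of subdivided fans and ladders.
\end{theorem}

Allred and Ellingham \cite{AE} proved the analog for $2$-edge-connected graphs. For $k=3$ there is no short list of unavoidable $k$-connected induced subgraphs, since it would have to include all $3$-connected cubic graphs; see \cite{DQ}. For minors, higher connectivity is handled by asking that only a large part of the unavoidable graph be highly connected \cite{GJ,GH,OOT}. We take the same view, and go to the top of the hierarchy, where the connectivity is infinite.

There are two natural conditions at that level. The stronger is that the graph contains a subdivision of $K_\infty$, as every infinitely connected graph does. The weaker is that it has a \emph{thick end}, that is, an end containing infinitely many disjoint rays. Let $W$ be the hexagonal grid on $\N\times\N$, in which $(x,y)$ is joined to $(x,y+1)$ for all $x,y$, and to $(x+1,y)$ when $x+y$ is even.

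\begin{theorem}[Halin \cite{halin}; see {\cite[Section 8.2]{diestel}}]\label{thm:halin}\leavevmode
\begin{enumerate}[label=\textup{(\roman*)}]
\item A graph with $n$ disjoint rays for every $n\in\N$ has infinitely many disjoint rays.
\item If $\omega$ is a thick end of $G$, then $G$ contains a subdivision of $W$ whose rays belong to~$\omega$.
\end{enumerate}
\end{theorem}

Part (ii) is Halin's grid theorem. Our aim is its analog for induced subgraphs.

For finite graphs, induced grid theorems are known under additional hypotheses. Large tree-width forces an induced subdivision of a large wall, or the line graph of one, in proper minor-closed classes \cite{AAKST} and in graphs of bounded degree \cite{korhonen}; see \cite{AACHS} for a common extension. Other obstructions appear in general, notably the constellations studied in \cite{CHS,pohoata} and the layered wheels of \cite{ST}; see also \cite{ABBT}. These results concern one finite wall at a time, and do not provide the induced linkages needed to join such walls into an infinite one. The closest result for infinite graphs is by Albrechtsen and Hamann \cite{AH}. They find the half-grid as an asymptotic minor in graphs with a thick end that have bounded degree and whose cycle space is generated by cycles of bounded length.

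We now describe the unavoidable graphs, borrowing names from their finite relatives. A vertex \emph{sees} a subgraph or vertex set if it has a neighbor in it. Two disjoint subgraphs are \emph{anticomplete} if no edge joins them. A subdivision is \emph{proper} if every edge is subdivided at least once. The \emph{half graph} $H_\infty$ has vertices $x_i,y_i$ $(i\in\N)$ and edges $x_iy_j$ for $i\le j$.

A \emph{constellation} consists of pairwise anticomplete finite induced paths $P_1,P_2,\dots$ and pairwise nonadjacent further vertices $h_1,h_2,\dots$, such that $h_i$ sees $P_n$ if and only if $i<n$, and no vertex is adjacent to two of the $h_i$.

A \emph{layered wheel} is a graph whose vertex set is partitioned into finite induced paths $P_1,P_2,\dots$, with specified sets $D_i\subseteq V(P_i)$ and vertices $h_i\in D_i$, such that
\begin{enumerate}[label=(W\arabic*),leftmargin=15mm]
\item\label{W1} for $i<n$, the vertices of $P_i$ that see $P_n$ are exactly those of $D_i$;
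\item\label{W2} the $h_i$ are pairwise nonadjacent, and no vertex of $P_n$ is adjacent to two of $h_1,\dots,h_{n-1}$;
\item\label{W3} every subpath of $P_n$ that is seen by two of $h_1,\dots,h_{n-1}$ meets $D_n$.
\end{enumerate}

Our first result covers infinitely connected graphs.

\begin{theorem}\label{thm:clique}
A graph contains a subdivision of $K_\infty$ if and only if it has an induced subgraph that is $K_\infty$, $K_{\infty,\infty}$, $H_\infty$, a proper subdivision of $K_\infty$, a constellation, or a layered wheel. None of these six outcomes can be omitted.
\end{theorem}

Thick ends require two more families, both locally finite. A \emph{ray constellation} consists of pairwise anticomplete induced rays $R_1,R_2,\dots$ and pairwise nonadjacent further vertices $h_1,h_2,\dots$ of finite degree, such that $h_n$ sees $R_i$ if and only if $i\le n$, and every vertex has finite degree. A \emph{slim ladder of infinite width} is a locally finite graph whose vertex set is partitioned into infinitely many induced rays, its \emph{rails}, any two of which form a slim pair and are joined by infinitely many edges. A graph is \emph{crowded} if, for every $n\in\N$, it has $n$ disjoint rays and infinitely many vertices that see all of them.

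The following is the main result.

\begin{theorem}\label{thm:main}
Let $\omega$ be a thick end of a graph $G$. Then $G$ has an induced subgraph, all of whose rays belong to $\omega$, that is
\begin{enumerate}[label=\textup{(\roman*)}]
\item a subdivision of $W$, or the line graph of a subdivision of $W$;
\item $K_\infty$, $K_{\infty,\infty}$, $H_\infty$, a constellation, or a layered wheel; or
\item a ray constellation, or a crowded slim ladder of infinite width.
\end{enumerate}
Conversely, each of these graphs has a thick end.
\end{theorem}

Like the slim ladders of Theorem~\ref{thm:ado}, several of these families are described by conditions rather than by a single pattern, and we do not claim that this second list is irredundant. The conditions are strong enough to leave only the grid in many classes.

\begin{corollary}\label{cor:wall}
Let $G$ be a graph with a thick end. If $G$ has bounded degree, or excludes some finite graph as a topological minor, or has no $K_\infty$ minor, then $G$ has an induced subgraph that is a subdivision of $W$ or the line graph of one. In particular, every graph with a thick end has $W$ or $K_\infty$ as an induced minor.
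\end{corollary}

Bounded degree cannot be weakened to local finiteness. Indeed, take disjoint cliques of orders $1,2,3,\dots$ and join consecutive ones completely. The result is chordal and has a thick end.

As in \cite{ADO}, the proof divides according to the presence of vertices of infinite degree. Section~\ref{sec:inf} treats subdivisions of $K_\infty$. Section~\ref{sec:locfin} treats locally finite graphs, where the main difficulty is to find infinitely many pairwise anticomplete rays. In Section~\ref{sec:proofs}, we deduce the results stated above.

\section{Vertices of Infinite Degree}\label{sec:inf}

Fix a free ultrafilter on $\N$. A statement holds for \emph{almost all} $n$ if it holds on a member of this ultrafilter. After passing to an infinite set of indices, we renumber them by~$\N$.

\begin{observation}\label{obs:half}\leavevmode
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $v_1,v_2,\dots$ are distinct, and infinitely many vertices are each adjacent to $v_n$ for almost all $n$, then the graph has an $H_\infty$ subgraph.
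\item A graph with an $H_\infty$ subgraph has an induced $K_\infty$, $K_{\infty,\infty}$, or $H_\infty$.
\end{enumerate}
\end{observation}

For (i), choose $x_1,y_1,x_2,y_2,\dots$ in turn, with the $y_j$ among the $v_n$. For (ii), apply Ramsey's theorem to the pairs $i<j$, colored by which of $x_ix_j$, $y_iy_j$, and $x_jy_i$ are edges.

In Lemmas~\ref{lem:array}--\ref{lem:wheel}, we assume that
\begin{equation}\label{eq:assume}
\text{$G$ has no $H_\infty$ subgraph and no induced proper subdivision of $K_\infty$.}\tag{$\dagger$}
\end{equation}

For distinct vertices $u$ and $v$, a \emph{$uv$-route} is an induced path $q_1\dots q_m$ of $G-\{u,v\}$, possibly with $m=1$, on which the only neighbor of $u$ is $q_1$ and the only neighbor of $v$ is~$q_m$. Every connected subgraph of $G-\{u,v\}$ seen by both $u$ and $v$ contains a $uv$-route. An \emph{array} consists of distinct vertices $u_1,u_2,\dots$ and disjoint finite induced paths $Q_1,Q_2,\dots$ avoiding all the $u_i$, such that $u_i$ sees $Q_n$ whenever $i<n$.

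\begin{lemma}\label{lem:array}
Let $h_1,h_2,\dots$ be distinct vertices, and let $C_1,C_2,\dots$ be disjoint finite vertex sets. For all $i<j<n$, let $Q(i,j,n)$ be an $h_ih_j$-route in $G[C_n]$. Then $G$ has an array whose paths are among these routes and lie in distinct sets $C_n$.
\end{lemma}

\begin{proof}
Suppose not, and define
\begin{align*}
F_{ij}&=\{v: v\text{ sees }Q(i,j,n)\text{ for almost all }n\}\qquad(i<j),\\
F_i&=\{v: v\in F_{ij}\text{ for almost all }j\},\\
F&=\{v: v\in F_i\text{ for almost all }i\}.
\end{align*}
Every finite subset $U$ of any one of these sets lies in some $F_{ij}$. Hence infinitely many $C_n$ contain one of our routes that is seen by all vertices of $U$. If one of the sets were infinite, we could choose $Q_1,u_1,Q_2,u_2,\dots$ in turn, taking the $u_i$ from that set, and obtain the required array. So all these sets are finite. By Observation~\ref{obs:half}(i), so is the set $F'$ of vertices adjacent to $h_j$ for almost all $j$.

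We build an induced proper subdivision of $K_\infty$, one branch vertex at a time. Suppose that $I\subseteq\N$ and $X\subseteq V(G)$ are finite, that $G[X]$ is a proper subdivision of a complete graph with branch vertices $h_i$ $(i\in I)$, and that
\begin{equation}\label{eq:inv}
X\cap(F\cup F')=\emptyset\qquad\text{and}\qquad X\cap F_i\subseteq\{h_i\}\quad\text{for all }i\in I.
\end{equation}
Initially $I$ and $X$ are empty. By \eqref{eq:inv}, almost all $j$ exceed the members of $I$ and satisfy the following:
\begin{itemize}
\item $h_j\notin X\cup F\cup F'\cup\bigcup_{i\in I}F_i$, and $h_j$ does not see $X$;
\item $X\cap F_j=\emptyset$, and $X\cap F_{ij}\subseteq\{h_i\}$ for all $i\in I$.
\end{itemize}
Fix such a $j$, and let $Z=X\cup\{h_j\}\cup F\cup F'\cup F_j\cup\bigcup_{i\in I}(F_i\cup F_{ij})$.

For each $i\in I$ in turn, choose a route $Q(i,j,n)$ as follows. It must avoid $Z$ and the routes already chosen in this step, and it must be seen by no vertex of those routes or of $X\setminus\{h_i\}$. None of the finitely many vertices last mentioned belongs to $F_{ij}$, so almost every $n$ will do.

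Add $j$ to $I$, and add $h_j$ and the vertices of the new routes to $X$. Then $G[X]$ is again a proper subdivision of a complete graph, and \eqref{eq:inv} still holds. The union over all steps contradicts~\eqref{eq:assume}.
\end{proof}

\begin{lemma}\label{lem:ample}
Let $h_1,h_2,\dots$ be distinct vertices, and let $P_1,P_2,\dots$ be disjoint finite paths. After passing to an infinite set of indices, \ref{W2} holds.
\end{lemma}

\begin{proof}
Since $G$ contains no $K_\infty$, Ramsey's theorem lets us assume that the $h_i$ are pairwise nonadjacent. It also lets us assume that $h_i$ and $h_j$ have a common neighbor in $P_n$ either for all triples $i<j<n$ or for none. In the first case these common neighbors are routes, and Lemma~\ref{lem:array} gives an array of one-vertex paths. Such an array contains $H_\infty$, contrary to~\eqref{eq:assume}.
\end{proof}

\begin{lemma}\label{lem:const}
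If $G$ has an array whose paths are pairwise anticomplete, then $G$ has an induced constellation.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:ample} to the vertices $u_i$ and paths $Q_n$ of the array. By Ramsey's theorem, we may further assume that $u_i$ sees $Q_n$ either for all pairs $n<i$ or for none. In the first case, every $Q_n$ has a vertex adjacent to almost all $u_i$, contrary to Observation~\ref{obs:half}(i) and~\eqref{eq:assume}. In the second case, the vertices $h_i=u_{2i}$ and the paths $P_n=Q_{2n-1}$ induce a constellation.
\end{proof}

\begin{lemma}\label{lem:wheel}
If $G$ has disjoint finite induced paths $P_1,P_2,\dots$, no two of which are anticomplete, then $G$ has an induced constellation or layered wheel.
\end{lemma}

\begin{proof}
Let $D_i$ be the set of vertices of $P_i$ that see $P_n$ for almost all $n$. Since $P_i$ is finite, for almost all $n$ the vertices of $P_i$ that see $P_n$ are exactly those of $D_i$. Thus $D_i\ne\emptyset$, and choosing indices one at a time gives a subsequence satisfying \ref{W1}. Pick $h_i\in D_i$, and use Lemma~\ref{lem:ample} to obtain \ref{W2}.

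By Ramsey's theorem, we may assume that $P_n-D_n$ contains an $h_ih_j$-route either for all triples $i<j<n$ or for none. In the second case \ref{W3} holds, and the paths induce a layered wheel. In the first case, apply Lemma~\ref{lem:array} with $C_n=V(P_n)\setminus D_n$. These sets are pairwise anticomplete by \ref{W1}, so Lemma~\ref{lem:const} gives a constellation.
\end{proof}

We now drop the standing assumption \eqref{eq:assume}.

\begin{lemma}\label{lem:infdeg}
If $G$ contains a subdivision of $K_\infty$, then $G$ has one of the induced subgraphs listed in Theorem~\ref{thm:clique}.
\end{lemma}

\begin{proof}
By Observation~\ref{obs:half}(ii), the conclusion holds if \eqref{eq:assume} fails, so suppose that it is satisfied. Let $b_1,b_2,\dots$ be the branch vertices of the subdivision, and put $h_i=b_{2i}$. Let $C_n$ consist of $b_{2n-1}$ and the inner vertices of the subdivided edges from $b_{2n-1}$ to $h_1,\dots,h_{n-1}$. Then $G[C_n]$ contains an $h_ih_j$-route for all $i<j<n$, so Lemma~\ref{lem:array} gives an array. By Ramsey's theorem, we may assume that either every two of its paths are anticomplete or no two are. Lemma~\ref{lem:const} or Lemma~\ref{lem:wheel} completes the proof.
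\end{proof}

\section{Locally Finite Graphs}\label{sec:locfin}

Throughout this section, $G$ is a connected locally finite graph with exactly one end, and this end is thick. We first show that infinitely many pairwise anticomplete rays lead to a grid or a ray constellation. We then show that such rays exist unless $G$ contains a crowded slim ladder of infinite width.

The first two lemmas are infinite versions of arguments that are familiar for finite walls; compare \cite{AAKST}.

\begin{lemma}\label{lem:subwall}
Let $\ell\in\N$. Every subdivision of $W$ whose vertices are colored with two colors contains a subdivision of $W$ whose vertices of degree three have the same color and are pairwise at distance at least $\ell$.
\end{lemma}

\begin{proof}
It suffices to treat $W$ itself. The sets $\{2x\}\times\N$ and $\N\times\{2y-1,2y\}$ induce rays, which we call column $x$ and row $y$. These two rays share just the edge from $(2x,2y-1)$ to $(2x,2y)$, and both traverse it in this direction. By Ramsey's theorem, there are $n_1<n_2<\cdots$ with $n_{i+1}-n_i\ge\ell$ such that all vertices $b_{i,j}=(2n_i,2n_j)$ with $i<j$ have the same color. Let $a_{i,j}=(2n_i,2n_j-1)$.

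Form a subgraph $S$ by taking the following, for all $i<j$ with $j-i$ not divisible by three:
\begin{itemize}
\item the edge $a_{i,j}b_{i,j}$;
\item the column segment from $b_{i,j}$ to $a_{i,j+1}$;
\item the row segment from $b_{i,j}$ to $a_{i+1,j}$, if $i+1<j$.
\end{itemize}
These paths are internally disjoint. A vertex $a_{i,j}$ can be joined by them only to $b_{i,j}$, $b_{i-1,j}$, and $b_{i,j-1}$, and one of these three has index difference divisible by three. So every vertex of degree three in $S$ is some $b_{i,j}$, and any two of them are at distance at least $\ell$.

For each $m\ge0$, the graph $S$ has a ray $T_m$ through
\[
b_{1,3m+2},\ b_{1,3m+3},\ b_{2,3m+3},\ b_{2,3m+4},\ b_{3,3m+4},\ \dots,
\]
and these rays are disjoint. Whenever $j-i=3m+2$ and $i\ge2$, the path from $b_{i,j}$ through $a_{i,j+1}$ to $b_{i-1,j+1}$ joins $T_m$ to $T_{m+1}$. Hence $S$ has a thick end. By Theorem~\ref{thm:halin}(ii), $S$ contains a subdivision of $W$, which is as required.
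\end{proof}

Call a graph \emph{loose} if no two of its vertices of degree at least three are adjacent. In a loose graph, every subgraph of minimum degree at least two is induced. This applies in particular to subgraphs that are subdivisions of $W$.

\begin{lemma}\label{lem:loose}
Let $H$ be obtained from an induced subgraph of $G$ by contracting disjoint finite connected sets. If $H$ is loose and has a thick end, then $G$ has an induced subgraph that is a subdivision of $W$ or the line graph of one.
\end{lemma}

\begin{proof}
By Theorem~\ref{thm:halin}(ii) and Lemma~\ref{lem:subwall}, $H$ contains a subdivision $S$ of $W$ whose vertices of degree three are pairwise at distance at least $10$. Since $H$ is loose, $S$ is induced in $H$. For $v\in V(S)$, let $X_v$ be the set contracted to $v$.

Consider a path of $S$ between vertices $v,w$ of degree three whose inner vertices have degree two. Replace it by a shortest $X_v$--$X_w$ path of $G$ whose interior lies in the sets $X_u$ of those inner vertices $u$. The interiors of these new paths are induced, pairwise anticomplete, and have at least nine vertices each. In each of them, only the first vertex sees $X_v$ and only the last sees $X_w$.

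Fix $v$ of degree three. Let $x_k$ and $y_k$ $(k=1,2,3)$ be the first and second inner vertices of the three new paths leaving $X_v$. In the connected graph $G[X_v\cup\{x_k,y_k:k=1,2,3\}]$, each $y_k$ has degree one. In this graph take a shortest $y_1$--$y_2$ path $P$ and a shortest path from $y_3$ to $P$. Let $u$ be the penultimate vertex of the latter, and let $Q$ be its subpath from $y_3$ to $u$. Keep only the vertices of $P\cup Q$, and discard the vertices of $P$ strictly between the first and last neighbors of $u$. What remains induces a subdivided claw, or a triangle with three disjoint paths attached. In both cases its leaves are $y_1,y_2,y_3$.

Doing this for every $v$ gives an induced subgraph of $G$ that arises from a loose subdivision $S'$ of $W$ by replacing some vertices of degree three by triangles. Color the vertices of $S'$ according to whether they are replaced, and let $S''\subseteq S'$ be given by Lemma~\ref{lem:subwall}. Then $S''$ is induced in $S'$. Take the corresponding vertices of $G$, keeping only the two relevant vertices of a triangle if its vertex has degree two in $S''$. They induce a subdivision of $W$ in which either no vertex or every vertex of degree three is replaced by a triangle. In the latter case, this is the line graph of a subdivision of $W$.
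\end{proof}

\begin{lemma}\label{lem:anti}
If $G$ has infinitely many pairwise anticomplete induced rays, then it has an induced subgraph that is a ray constellation, a subdivision of $W$, or the line graph of a subdivision of $W$.
\end{lemma}

\begin{proof}
Let $R_1,R_2,\dots$ be such rays. A vertex that sees two of them lies on none of them. Call a finite set $I\subseteq\N$ \emph{popular} if infinitely many vertices see $R_i$ for all $i\in I$. Since $G$ is locally finite, this is unaffected by replacing rays with tails.

We maintain a finite set $I$ and an infinite set $J$, disjoint from $I$, such that $I\cup\{j\}$ is popular for every $j\in J$. Start with $I=\emptyset$ and $J=\N$. By Ramsey's theorem, shrink $J$ so that $I\cup\{j,k\}$ is popular either for all distinct $j,k\in J$ or for none. In the first case, move an element of $J$ to $I$ and repeat. In the second case, stop.

Suppose that the process never stops. Then, after passing to a subfamily, every finite set of indices is popular. For $n=1,2,\dots$, choose a tail $T_n$ of $R_n$ that is seen by none of $h_1,\dots,h_{n-1}$. Then choose a new vertex $h_n$, nonadjacent to $h_1,\dots,h_{n-1}$, that sees $T_1,\dots,T_n$ and $R_{n+1}$. These tails and vertices induce a ray constellation.

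We may therefore assume that the process stops. Keep only the rays indexed by $J$ and, if $I\ne\emptyset$, one ray indexed by $I$. Renumber them as $R_1,R_2,\dots$, with the latter ray first. An \emph{$n$-rung} is a finite connected set that is disjoint from $R_1,\dots,R_n$ and has neighbors on exactly two of them. Let $\Gamma_n$ be the graph on $\{1,\dots,n\}$ in which $jk$ is an edge if every finite set is avoided by some $n$-rung with neighbors on $R_j$ and $R_k$.

We claim that $\Gamma_n$ is connected. Suppose first that $I\ne\emptyset$, and let $2\le j\le n$. Infinitely many vertices see $R_j$ and all the rays originally indexed by $I$. By the stopping condition, only finitely many of these see another of $R_2,\dots,R_n$. The rest are one-vertex $n$-rungs, so $1j$ is an edge of $\Gamma_n$.

Suppose next that $I=\emptyset$, and that $\Gamma_n$ has no edge across a partition $(A,B)$ into nonempty sets. Choose a finite set $Z$ that meets every $n$-rung between $A$ and $B$ and contains every vertex seeing two of $R_1,\dots,R_n$. Since $G$ has one end, $G-Z$ has a path whose first vertex sees a ray indexed by $A$ and whose last vertex sees a ray indexed by $B$. Take a shortest such path. It is nontrivial, each of its ends sees exactly one of $R_1,\dots,R_n$, and its inner vertices see none of them. It follows that the path avoids these rays, and so it is an $n$-rung between $A$ and $B$. This contradiction proves the claim.

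Now proceed in stages. At stage $n$, choose a tail $T_n$ of $R_n$ that is disjoint from and anticomplete to all rungs chosen so far. Then, for each edge of a spanning tree of $\Gamma_n$ in turn, choose a corresponding $n$-rung. By avoiding a suitable finite set, we can ensure two things. First, the new rung is disjoint from and anticomplete to all previous rungs. Second, its neighbors on each $R_i$ with $i\le n$ lie on $T_i$, at least two steps beyond all neighbors of previous rungs.

Consider the subgraph induced by the tails and the rungs. Contract each rung, and contract on each tail the minimal segment containing the neighbors of each rung. The resulting graph is loose. For every sufficiently large $n$, stage $n$ provides a path between any two given tails, and different stages provide disjoint paths. So this graph has a thick end, and Lemma~\ref{lem:loose} applies.
\end{proof}

Next, we find a family of rays that resembles the rails in Theorem~\ref{thm:ado}. As in \cite{ADO}, slimness comes from minimizing the total length of a system of paths.

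\begin{lemma}\label{lem:slim}
$G$ has infinitely many pairwise anticomplete induced rays, or an induced slim ladder of infinite width.
\end{lemma}

\begin{proof}
Let $x_1,x_2,\dots$ be the initial vertices of disjoint rays. For each $n$, choose $n$ disjoint paths that start at $x_1,\dots,x_n$ and end at distance more than $n$ from $x_1$, with the least possible total length. These paths are induced. Suppose that two of them, $p_1p_2\dots$ and $q_1q_2\dots$, are joined by edges $p_iq_j$ and $p_{i'}q_{j'}$ with $i<i'$ and $j>j'$. Replacing them by $p_1\dots p_iq_jq_{j+1}\dots$ and $q_1\dots q_{j'}p_{i'}p_{i'+1}\dots$ saves $(i'-i-1)+(j-j'-1)$ vertices. Hence $i'-i=j-j'=1$.

By local finiteness and a diagonal argument, there is a sequence of values of $n$ along which, for all $i$ and $m$, the first $m$ vertices of the path from $x_i$ are eventually constant. The limits are disjoint induced rays $R_1,R_2,\dots$, any two of which form a slim pair.

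By Ramsey's theorem, we may assume that every two of these rays are joined by infinitely many edges, or that every two are joined by finitely many. In the first case they induce a slim ladder of infinite width. In the second case, take for each $n$ a tail of $R_n$ that is anticomplete to $R_1,\dots,R_{n-1}$.
\end{proof}

It remains to handle a slim ladder $L$ of infinite width that is not crowded. For such an $L$, there is a $d\in\N$ such that
\begin{equation}\label{eq:d}
\text{for any $d+1$ disjoint rays of $L$, only finitely many vertices of $L$ see all of them.}\tag{$*$}
\end{equation}
Given a family $\R$ of disjoint rays in $L$, call an edge of $L$ \emph{spare} for $\R$ if both of its ends lie on rays of $\R$ but it is not an edge of any of them. We shall eliminate the spare edges in finitely many rounds of contracting and rerouting.

This strategy comes from Korhonen's sparsification \cite{korhonen} and from the induced Menger theorems for bounded degree \cite{GKL,HNST}. In particular, \cite{HNST} contracts one induced matching at a time. Our degrees are unbounded, so we contract stars instead. Slimness will bound the number of rounds, and \eqref{eq:d} will keep infinitely many rays alive in each round.

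\begin{lemma}\label{lem:round}
Let $\R$ be an infinite family of disjoint rays in $L$. Let $F$ be a set of spare edges that forms a star forest, and suppose that no edge of a ray of $\R$ joins two different stars. Then there is an infinite family $\R'$ of disjoint rays, using only edges of $\R$ and of $F$, such that every edge spare for $\R'$ is spare for $\R$ and does not belong to $F$.
\end{lemma}

\begin{proof}
Let $A$ be the union of the rays of $\R$ and the edges of $F$. Let $A'$ be obtained from $A$ by contracting each star. The stars are finite, so $A'$ is locally finite.

Let $k\in\N$, and take $kd+1$ rays of $\R$. By \eqref{eq:d} and local finiteness, they have tails such that no vertex sees more than $d$ of these tails. The center of a star sees every tail that the star meets. Hence each vertex of $A'$ lies on the images of at most $d$ of the tails, and any $k$ vertices of $A'$ miss one of these images.

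Let $X$ be the set of images of the initial vertices of the tails. By Menger's theorem, for every $m$ there are $k+1$ disjoint paths in $A'$ from $X$ to vertices at distance more than $m$ from $X$. By K\"onig's infinity lemma, $A'$ has $k+1$ disjoint rays. As $k$ was arbitrary, Theorem~\ref{thm:halin}(i) gives infinitely many disjoint rays in $A'$.

Expand these to disjoint rays of $A$. Whenever a ray passes through a contracted star, use an induced path of the subgraph of $A$ induced by the vertices of that star. Delete the initial vertex of each expanded ray, and let $\R'$ be the resulting family.

It suffices to show that every edge $xy$ of $A$ with both ends on rays of $\R'$ is an edge of such a ray. If $x$ and $y$ lie in the same star, then both lie on the single induced path used in that star, and $xy$ is an edge of this path. Otherwise $xy$ is an edge of a ray of $\R$, and by hypothesis one of its ends, say $y$, lies in no star. Then $y$ has degree at most two in $A$ and is not the initial vertex of its expanded ray. So that ray uses every edge of $A$ at $y$, including $xy$.
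\end{proof}

We use the following standard fact. The underlying graph of a digraph with all out-degrees at most $k$ has a proper $(2k+1)$-coloring. Indeed, its finite subgraphs are $2k$-degenerate, and the de Bruijn--Erd\H{o}s theorem applies.

\begin{lemma}\label{lem:uncrowded}
A slim ladder $L$ of infinite width that is not crowded has infinitely many pairwise anticomplete induced rays.
\end{lemma}

\begin{proof}
Let $R_1,R_2,\dots$ be the rails. For each $n$, only finitely many vertices see $d+1$ of $R_1,\dots,R_n$. Choose a tail of $R_n$ that is seen by none of these vertices. Let $\R_0$ be the family of these tails. Then no vertex sees more than $d$ members of $\R_0$, and every edge spare for $\R_0$ joins two different members.

We first partition these spare edges into finitely many star forests. For every two members of $\R_0$, name them $p_1p_2\dots$ and $q_1q_2\dots$ in some order. Direct an edge $p_iq_j$ away from $p_i$ if $q_j$ is one of the first two or last two neighbors of $p_i$ on the second ray, and away from $q_j$ otherwise. In the latter case, $p_i$ has neighbors $q_{j'}$ and $q_{j''}$ with $j'\le j-2$ and $j''\ge j+2$. Slimness then implies that $p_i$ is the only neighbor of $q_j$ on the first ray. Thus each vertex has out-degree at most $4d$.

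Split the directed edges into $4d$ digraphs with out-degrees at most one, and properly $3$-color the vertices of each. Within one of these digraphs, the edges whose heads have a given color form a star forest, with the heads as centers. This gives a partition of the spare edges into star forests $E_1,\dots,E_{12d}$.

We treat these forests in turn. Let $\R$ be the current family of rays, and let $E$ be the set of edges of the next forest that are spare for $\R$. For a vertex $y$ of a star of $E$, let $c(y)$ be the center of that star. Form a digraph on the centers, with an arc from $x$ to $c(y)$ whenever $xy$ is an edge of a ray of $\R$ and $y$ lies in a different star from $x$. Its out-degrees are at most two, so it has a proper $5$-coloring $g$. Let $\pi$ be a proper $2$-coloring of the union of the rays of $\R$. Give the edge of $E$ with center $x$ and leaf $y$ the color $(g(x),\pi(y))$.

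This divides $E$ into at most ten star forests $F_1,\dots,F_{10}$. No edge of a ray of $\R$ joins two different stars of the same $F_s$. This is prevented by $g$ if one of its ends is a center, and by $\pi$ if both are leaves.

Apply Lemma~\ref{lem:round} successively to $F_1,\dots,F_{10}$, each restricted to the edges that are still spare. Its hypothesis holds each time. Indeed, the rays used along the way contain only edges of $\R$ and edges of $E$, and different stars of $F_s$ lie in different stars of $E$. After these ten rounds no edge of $E$ is spare, and no new spare edge has appeared.

Once all $12d$ forests have been treated, we have an infinite family of disjoint rays with no spare edges. These rays are induced and pairwise anticomplete.
\end{proof}

Lemmas~\ref{lem:slim}, \ref{lem:uncrowded}, and \ref{lem:anti} together give the main result of this section.

\begin{theorem}\label{thm:locfin}
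Every connected locally finite graph whose only end is thick has one of the induced subgraphs in \textup{(i)} or \textup{(iii)} of Theorem~\ref{thm:main}.
\end{theorem}

\section{Proving Theorems~\ref{thm:clique} and~\ref{thm:main}}\label{sec:proofs}

Suppose that a graph has an infinite set of vertices, any two of which are joined by infinitely many internally disjoint paths. Then it contains a subdivision of $K_\infty$, since branch vertices and paths can be chosen one at a time, each avoiding the finite part already built.

\begin{proof}[Proof of Theorem~\ref{thm:clique}]
The forward implication is Lemma~\ref{lem:infdeg}. For the converse, the preceding remark applies to each listed graph. Use the vertices $x_i$ in $H_\infty$, and the vertices $h_i$ in a constellation or layered wheel.

It remains to give, for each outcome, an example that contains none of the others as an induced subgraph. The graphs $K_\infty$, $K_{\infty,\infty}$, and $H_\infty$ do not contain one another. They have no induced path on five vertices, whereas every graph in the last three families does. In each of the three examples below, no two vertices have infinitely many common neighbors, so the first three outcomes do not occur in them.

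\emph{Proper subdivisions.} In a proper subdivision of $K_\infty$, a path that avoids a branch vertex $b$ can contain a neighbor of $b$ only as an end. Hence no path is seen by three branch vertices outside it. In a constellation or layered wheel, however, $P_4$ is seen by $h_1,h_2,h_3$, all of which have infinite degree.

\emph{Constellations.} Let $P_n$ have $n$ vertices, and join $h_i$ to the $i$th vertex of $P_n$ for $i<n$. This is an infinite version of the graphs in \cite{pohoata}. Only the $h_i$ have infinite degree. If $a<c$, then an $h_ah_c$-route that avoids $h_1,\dots,h_c$ runs along a single $P_n$ from its $a$th to its $c$th vertex. Such a route has no vertex of infinite degree, and it is seen by $h_b$ whenever $a<b<c$.

The first property excludes a layered wheel. Indeed, by \ref{W1} and \ref{W3}, a layered wheel has two vertices of infinite degree joined by infinitely many disjoint routes, each containing a vertex of infinite degree. The second property excludes a proper subdivision of $K_\infty$. There, any two branch vertices are joined by infinitely many disjoint routes that are not seen by a given third branch vertex.

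\emph{Layered wheels.} We adapt the construction of \cite{ST}. Let $P_1$ be a single vertex $h_1$. Suppose that $V_{n-1}=V(P_1\cup\dots\cup P_{n-1})$ has been ordered as $v_1<\dots<v_m$. Add the path $P_n=v_1'v_1''v_2'v_2''\dots v_m'v_m''$ and the edges $v_kv_k'$. Extend the order by placing $v_k'$ and then $v_k''$ immediately after $v_k$. With $D_n=V(P_n)$ and $h_n=v_1''$, the union is a layered wheel.

Suppose that two vertices $u<w$ are joined by infinitely many pairwise anticomplete routes. All but finitely many of these routes avoid any given $V_n$. So one of them contains a neighbor $v$ of $u$ with $u<v<w$. Choose $n$ with $u,v,w\in V_n$, and a second route $Q$ that avoids $V_n$. The ends of $Q$ lie on opposite sides of $v$ in the order, so $Q$ has an edge $xy$ with $x<v<y$. By construction, this edge has the form $v_k''v_{k+1}'$ with $v_{k+1}=v$. Thus $v$ sees $Q$, a contradiction. Since every constellation and every proper subdivision of $K_\infty$ has two such vertices, neither occurs.
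\end{proof}

The last example is itself infinitely connected, because each of its vertices sees every later path. So even infinite connectivity does not force an induced $K_\infty$ or an induced member of $\Theta_\infty$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Theorem~\ref{thm:halin}(ii), $G$ contains a subdivision $W'$ of $W$ whose rays belong to $\omega$. Let $G_0=G[V(W')]$. For every finite set $Z$, all but finitely many vertices of $W'$ lie in one component of $W'-Z$. Hence all rays of $G_0$ are equivalent in $G_0$ and belong to $\omega$. Let $Y$ be the set of vertices of infinite degree in $G_0$.

Suppose that $Y$ is infinite. For every finite $Z$, each vertex of $Y$ sees the infinite component of $W'-Z$. So any two vertices of $Y$ are joined by infinitely many internally disjoint paths, and $G_0$ contains a subdivision of $K_\infty$. By Theorem~\ref{thm:clique}, $G_0$ has an induced subgraph listed in (ii), or an induced proper subdivision of $K_\infty$. The latter contains an induced subdivision of $W$.

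We may therefore assume that $Y$ is finite. The infinite component of $G_0-Y$ is locally finite, and its only end is thick. Theorem~\ref{thm:locfin} gives an induced subgraph listed in (i) or~(iii).

For the converse, the graphs in (i) clearly have a thick end, and those in (ii) contain a subdivision of $K_\infty$. In (iii), the rays named in the definitions are disjoint and equivalent.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:wall}]
Bounded degree excludes a finite star as a topological minor. So for the first assertion, it suffices to show that every graph in (ii) or (iii) of Theorem~\ref{thm:main} has a $K_\infty$ minor and contains a subdivision of $K_t$ for every $t\in\N$. For (ii), this follows from Theorem~\ref{thm:clique}.

Contracting the rails of a slim ladder of infinite width gives $K_\infty$. Contracting the rays of a ray constellation gives $H_\infty$, which has a $K_\infty$ minor. Moreover, both kinds of graph in (iii) are crowded. In a crowded graph, take $t+\binom t2$ disjoint rays and $t$ vertices that see all of them. At least $\binom t2$ of the rays avoid these vertices, and each such ray supplies a path for one pair of them. This gives a subdivision of $K_t$.

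Finally, both kinds of graph in (i) contract to $W$, and a complete minor is always an induced minor. The second assertion follows.
\end{proof}

\begin{thebibliography}{99}\small

\bibitem{AAKST}
P.~Aboulker, I.~Adler, E.~J. Kim, N.~L.~D. Sintiari, and N.~Trotignon.
On the tree-width of even-hole-free graphs.
\emph{European J. Combin.}, 98:103394, 2021.

\bibitem{AACHS}
T.~Abrishami, B.~Alecu, M.~Chudnovsky, S.~Hajebi, and S.~Spirkl.
Induced subgraphs and tree decompositions VII. Basic obstructions in $H$-free graphs.
\emph{J. Combin. Theory Ser. B}, 164:443--472, 2024.

\bibitem{AH}
S.~Albrechtsen and M.~Hamann.
Asymptotic half-grid and full-grid minors.
\emph{J. Combin. Theory Ser. B}, 176:440--485, 2026.

\bibitem{ABBT}
B.~Alecu, \'E.~Bonnet, P.~Bureo~Villafana, and N.~Trotignon.
Every graph is essential to large treewidth.
arXiv:2502.14775.

\bibitem{ADO}
S.~Allred, G.~Ding, and B.~Oporowski.
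Unavoidable induced subgraphs of infinite 2-connected graphs.
arXiv:2211.06416.

\bibitem{ADOfinite}
S.~Allred, G.~Ding, and B.~Oporowski.
Unavoidable induced subgraphs of large 2-connected graphs.
\emph{SIAM J. Discrete Math.}, 37(2):684--698, 2023.

\bibitem{AE}
S.~Allred and M.~N. Ellingham.
Unavoidable substructures in large and infinite $2$-edge-connected graphs.
arXiv:2503.21574.

\bibitem{CHS}
M.~Chudnovsky, S.~Hajebi, and S.~Spirkl.
Induced subgraphs and tree decompositions XVI. Complete bipartite induced minors.
arXiv:2410.16495.

\bibitem{diestel}
R.~Diestel.
\emph{Graph Theory}. Springer, Berlin, fifth edition, 2017.

\bibitem{DQ}
G.~Ding and B.~Qualls.
Unavoidable immersions of 4- and $f(t)$-edge-connected graphs.
arXiv:2410.04538.

\bibitem{GKL}
P.~Gartland, T.~Korhonen, and D.~Lokshtanov.
On induced versions of Menger's theorem on sparse graphs.
arXiv:2309.08169.

\bibitem{GJ}
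J.~Geelen and B.~Joeris.
A generalization of the grid theorem.
arXiv:1609.09098.

\bibitem{GH}
J.~P. Gollin and K.~Heuer.
Characterising $k$-connected sets in infinite graphs.
arXiv:1811.06411.

\bibitem{halin}
R.~Halin.
\"Uber die Maximalzahl fremder unendlicher Wege in Graphen.
\emph{Math. Nachr.}, 30:63--85, 1965.

\bibitem{HNST}
K.~Hendrey, S.~Norin, R.~Steiner, and J.~Turcotte.
On an induced version of Menger's theorem.
\emph{Electron. J. Combin.}, 31(4), 2024.

\bibitem{korhonen}
T.~Korhonen.
Grid induced minor theorem for graphs of small degree.
\emph{J. Combin. Theory Ser. B}, 160:206--214, 2023.

\bibitem{OOT}
B.~Oporowski, J.~Oxley, and R.~Thomas.
Typical subgraphs of $3$- and $4$-connected graphs.
\emph{J. Combin. Theory Ser. B}, 57(2):239--257, 1993.

\bibitem{pohoata}
A.~C. Pohoata.
\emph{Unavoidable induced subgraphs of large graphs}.
Senior thesis, Princeton University, 2014.

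\bibitem{ST}
N.~L.~D. Sintiari and N.~Trotignon.
(Theta, triangle)-free and (even hole, $K_4$)-free graphs. Part 1: Layered wheels.
\emph{J. Graph Theory}, 97(4):475--509, 2021.

\end{thebibliography}

\end{document}
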